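\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\textbf{Definition}}
\newtheorem*{remarks}{\textbf{Remarks}}

\newcommand{\op}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Mod}{\op{Mod}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Tor}{\op{Tor}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[One-sided split TTF-triples]{A short proof of the classification of one-sided split torsion torsionfree triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

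\begin{abstract}
Nicol\'as and Saor\'{\i}n determined the idempotent ideals of an arbitrary ring whose TTF-triple is left split, and those whose TTF-triple is right split. We deduce both classifications from a single splitting criterion, read in a category and in its opposite. Beyond Jans' correspondence and standard module theory, the only result we quote is Bass' characterization of perfect rings.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Torsion theories, in the sense of Dickson \cite{Dickson}, carry the notion of torsion subgroup over to abelian categories, and one of the first questions about any of them is whether the torsion part always splits off. A class $\ct$ which is both a torsion class and a torsionfree class belongs to two torsion theories, $(\cc,\ct)$ and $(\ct,\cf)$, so that the question arises twice.

For modules over a ring $A$, Jans \cite{Jans} showed that these TTF-triples $(\cc,\ct,\cf)$ are parametrized by the idempotent ideals $I$ of $A$, and that both theories split exactly when $I$ is generated by a central idempotent. One of them can split without the other (cf. \cite{Teply}). After partial results, among them those of Azumaya \cite{Azumaya}, the ideals for which this happens were found by Nicol\'as and Saor\'{\i}n \cite{NS} (see also \cite[Chapter 3]{Nicolas}). Theirs is the only proof we know of. It handles the left side by a series of pushout diagrams and a computation over triangular matrix rings. The right side is treated separately, and depends on results on stable and hereditary torsion theories and on theorems of Azumaya, Goodearl \cite{Goodearl} and Small \cite{Small}.

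The aim of this paper is to give a simpler proof of the whole classification. We observe that splitting, on either side, is governed by the canonical morphism $\theta_N$ from the largest subobject of $N$ in $\ct$ to the largest quotient of $N$ in $\ct$. The resulting criterion holds in every abelian category, so its left half follows from its right half by duality. For modules, the left-split theorem then comes down to computing $N(1-e)$ for an idempotent $e$. The right-split theorem needs one more fact, that a certain ring is perfect, and we prove it by a pigeonhole argument. We make no use of categories of modules over triangular rings, injective envelopes or Morita equivalences.

Some ingredients are borrowed. The right half of the criterion is the equivalence $(1\Leftrightarrow 2)$ of \cite[Theorem 5.4]{NS}, which is stated there for modules with $A_A\in\cf$ and whose proof already uses $\theta_N$. What we add is its general form and the remark that its dual settles the left side. The passage to right ideals and to finitely generated submodules in Theorem \ref{right} also follows \cite{NS}. Lemmas \ref{pure}, \ref{perfect} and \ref{symmetry} are known, and the method behind Lemma \ref{perfect} is that of Chase \cite{Chase}. We prove all three, so that no part of the work is left to a reference.

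Rings are associative and unital, ideals are two-sided and modules are right modules, unless we say otherwise. We write $N^X$ and $N^{(X)}$ for the product and the direct sum of copies of $N$ indexed by $X$. For undefined terms see \cite{AF} and \cite{Stenstrom}. Results of \cite{NS} are numbered as in the arXiv version.

Section \ref{s2} contains the definitions and the criterion (Proposition \ref{criterion}). Section \ref{s3} classifies the left-split triples (Theorem \ref{left} and Corollary \ref{leftcor}). Section \ref{s4} proves the three lemmas and then describes the right-split triples whose ideal is finitely generated on the left (Theorem \ref{fg}). Section \ref{s5}, which does not depend on that special case, classifies all right-split triples (Theorem \ref{right} and Corollary \ref{rightcor}).

\section{\textbf{TTF-triples and a splitting criterion}}\label{s2}

A \emph{torsion theory} in an abelian category is a pair $(\cx,\cy)$ of strictly full subcategories such that $\Hom(\cx,\cy)=0$ and each object $N$ has a subobject $\op{x}(N)\in\cx$ with $N/\op{x}(N)\in\cy$. This subobject is unique, $\cx$ is closed under quotients, $\cy$ is closed under subobjects, and both are closed under extensions. The theory \emph{splits} if $\op{x}(N)$ is always a direct summand of $N$.

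\begin{definition}
We call $(\cc,\ct,\cf)$ a \emph{TTF-triple} when $(\cc,\ct)$ and $(\ct,\cf)$ are torsion theories. It is \emph{left split} when the first of them splits, and \emph{right split} when the second does.
\end{definition}

We denote the two torsion radicals by $\op{c}$ and $\op{t}$. For modules they are described by Jans' theorem (\cite{Jans}, \cite[VI.8]{Stenstrom}).

\begin{proposition}\label{jans}
The assignment $(\cc,\ct,\cf)\mapsto I=\op{c}(A_A)$ is a bijection from the TTF-triples in $\Mod A$ to the idempotent ideals of $A$. One has $\ct=\Mod A/I$, $\op{c}(N)=NI$ and $\op{t}(N)=\{x\in N\mid xI=0\}$.
\end{proposition}

For any TTF-triple, $\ct$ is an abelian subcategory, and each object $N$ gives a morphism in $\ct$, namely the composition
\[
\theta_N:\ \op{t}(N)\hookrightarrow N\twoheadrightarrow N/\op{c}(N).
\]

\begin{proposition}\label{criterion}
Let $(\cc,\ct,\cf)$ be a TTF-triple in an abelian category.
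\begin{enumerate}[1)]
\item It is right split if, and only if, every $\theta_N$ is a monomorphism and $F/\op{c}(F)$ is projective in $\ct$ for all $F\in\cf$.
\item It is left split if, and only if, every $\theta_N$ is an epimorphism and $\op{t}(D)$ is injective in $\ct$ for all $D\in\cc$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose the triple is right split. A retraction $N\to\op{t}(N)$ vanishes on $\op{c}(N)$, so it induces a left inverse of $\theta_N$. Now let $F\in\cf$, let $q:F\to F/\op{c}(F)$ be the projection, and let $p:T\to F/\op{c}(F)$ be an epimorphism in $\ct$. If $N$ is the pullback of $p$ and $q$, then $N\to F$ is an epimorphism with kernel $\ker p\in\ct$. This kernel is therefore $\op{t}(N)$, and $N\to F$ has a section. Composing with $N\to T$ we get $g:F\to T$ with $pg=q$. As $g$ vanishes on $\op{c}(F)$, it induces a section of $p$. Hence $F/\op{c}(F)$ is projective in $\ct$.

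Conversely, given $N$, put $F=N/\op{t}(N)$. The image of $\op{c}(N)$ in $F$ lies in $\cc$, and the quotient of $F$ by it is $\op{Cok}\theta_N\in\ct$. So $\op{Cok}\theta_N=F/\op{c}(F)$, which is projective in $\ct$, and the monomorphism $\theta_N$ has a left inverse. Its composition with $N\to N/\op{c}(N)$ is a retraction $N\to\op{t}(N)$.

(2) Apply (1) to the TTF-triple $(\cf,\ct,\cc)$ of the opposite category. There $\op{t}(N)$ and $N/\op{c}(N)$ exchange their roles, and $\theta_N$ is the same arrow.
\end{proof}

From now on $(\cc,\ct,\cf)$ is a TTF-triple in $\Mod A$ and $I$ is its ideal.

\section{\textbf{Left-split TTF-triples}}\label{s3}

A module $M$ is \emph{hereditary $\Sigma$-injective} if all quotients of all the modules $M^{(X)}$ are injective. The following is \cite[Theorem 3.1]{NS}.

\begin{theorem}\label{left}
The following assertions are equivalent:
\begin{enumerate}[1)]
\item $(\cc,\ct,\cf)$ is left split.
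\item $I=eA$ for an idempotent $e$ such that $eA(1-e)$ is hereditary $\Sigma$-injective over $(1-e)A(1-e)$.
\item There is a ring isomorphism $A\cong\left[\begin{smallmatrix}C&0\\M&B\end{smallmatrix}\right]$, with $M_C$ hereditary $\Sigma$-injective, which takes $I$ to the second row, and so $\ct$ to $\Mod C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (1), $I=\op{c}(A)$ is a direct summand of $A_A$. So each assertion implies that $I=eA$ for an idempotent $e$, and we assume this. Put $f=1-e$, $C=fAf$ and $M=eAf$. Since $I$ is an ideal, $fAe=0$. Thus $A/I\cong C$, and (3) is just (2) written in terms of the Peirce decomposition.

For every module $N$ we have $\op{t}(N)=Nf$, because $fI=0$ and $e\in I$. As $N=Nf+Ne$, the map $\theta_N$ is onto. By Proposition \ref{criterion}(2), it only remains to see that the $C$-modules $Df$, for $D\in\cc$, are exactly the quotients of the modules $M^{(X)}$.

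If $D=DI$, then $D$ is a quotient of some $I^{(X)}$, so $Df$ is a quotient of $I^{(X)}f=M^{(X)}$. Conversely, a $C$-submodule $K$ of $M^{(X)}=\op{t}(I^{(X)})$ is an $A$-submodule, and $D=I^{(X)}/K\in\cc$ has $Df=M^{(X)}/K$.
\end{proof}

An ideal generated by an idempotent is idempotent, so we obtain \cite[Corollary 3.2]{NS}.

\begin{corollary}\label{leftcor}
Jans' bijection matches the left-split TTF-triples in $\Mod A$ with the ideals $eA$, where $e=e^2$ and $eA(1-e)$ is a hereditary $\Sigma$-injective right $(1-e)A(1-e)$-module.
\end{corollary}

\section{\textbf{Perfect rings and right-split TTF-triples of finite type}}\label{s4}

The ideal $I$ is \emph{pure as a left ideal} when the left module $A/I$ is flat. Since $N\otimes_AA/I=N/NI$, this means that $N'\cap NI=N'I$ for all modules $N'\subseteq N$. The equivalence $(1\Leftrightarrow2)$ below is due to Azumaya \cite[Theorem 6]{Azumaya}.

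\begin{lemma}\label{pure}
The following assertions are equivalent:
\begin{enumerate}[1)]
\item $I$ is pure as a left ideal.
\item $(\cc,\ct)$ is hereditary, that is, $\cc$ is closed under submodules.
\item Every $\theta_N$ is a monomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1\Rightarrow2)$ If $N'\subseteq N=NI$, then $N'=N'\cap NI=N'I$.

$(2\Rightarrow3)$ The kernel $\op{t}(N)\cap NI$ of $\theta_N$ lies in $\ct\cap\cc=0$.

$(3\Rightarrow1)$ The module $(N'\cap NI)/N'I$ is contained in the kernel of $\theta_{N/N'I}$.
\end{proof}

We shall use Bass' theorem (\cite[Theorem P]{Bass}, \cite[28.4]{AF}). For a ring $R$ with Jacobson radical $J$, it says that each of the following is equivalent to $R$ being right perfect:
\begin{enumerate}[(a)]
\item $R$ has the descending chain condition on principal left ideals.
\item All flat right $R$-modules are projective.
\item $R/J$ is semisimple and $J$ is right T-nilpotent.
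\end{enumerate}

The next lemma goes back to Chase \cite{Chase} when $L=0$, and takes the place of \cite[Theorem 5.1]{Goodearl}. Choosing disjoint supports at the outset makes the proof short.

\begin{lemma}\label{perfect}
Let $L$ be an ideal of a ring $A$, let $R=A/L$, and let $X$ be an infinite set with $|X|>|R|$. If $A^X/A^XL$ is a projective $R$-module, then $R$ is right perfect.
\end{lemma}
\begin{proof}
Embed $A^X/A^XL$ as a direct summand of a free module $R^{(Y)}$, and let $\varphi:A^X\to R^{(Y)}$ be the resulting $A$-linear map. For each $x\in X$, the $x$-th coordinate map $A^X\to R$ vanishes on $A^XL$, so it equals $\psi_x\varphi$ for some linear map $\psi_x:R^{(Y)}\to R$.

Let $\delta_x\in A^X$ be the unit vectors. We choose pairwise distinct elements $x_1,x_1',x_2,x_2',\dots$ of $X$ such that, for $u_n=\delta_{x_n}-\delta_{x_n'}$, the supports $S_n\subseteq Y$ of the $\varphi(u_n)$ are pairwise disjoint. This can be done recursively: the set $S=S_1\cup\dots\cup S_{n-1}$ is finite, so $|R^S|<|X|$, and hence two indices not yet used give vectors $\varphi(\delta_{x_n})$ and $\varphi(\delta_{x_n'})$ which agree on $S$.

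Take a chain $R\bar b_1\supseteq R\bar b_2\supseteq\cdots$, and lift its generators to $A$ so that $b_{n+1}\in Ab_n$. The sum $u=\sum_nu_nb_n$, formed coordinatewise, is an element of $A^X$, and for every $n$
\[
u\in u_1b_1+\dots+u_nb_n+A^Xb_{n+1}.
\]
Since $\varphi(u)$ has finite support, it vanishes on $S_n$ for all large $n$. For such $n$, applying $\varphi$ and keeping only the coordinates in $S_n$ gives $\varphi(u_n)\bar b_n\in R^{(Y)}\bar b_{n+1}$. As $\psi_{x_n}\varphi(u_n)=1$, we get $\bar b_n\in R\bar b_{n+1}$. So the chain is stationary, and (a) holds.
\end{proof}

The last lemma (cf. \cite{Small}) serves only to show that the expression \emph{hereditary perfect ring} needs no side.

\begin{lemma}\label{symmetry}
A right hereditary right perfect ring $R$ is left hereditary and left perfect.
\end{lemma}
\begin{proof}
By (a), $1=e_1+\dots+e_r$ with the $e_i$ primitive orthogonal idempotents. A nonzero endomorphism of $e_iR$ has projective image, so its kernel is a direct summand, hence zero. In particular it is not nilpotent. Since $J$ is nil by (c), it follows that $e_iJe_i=0$. Every product $e_{i_0}Je_{i_1}\cdots Je_{i_r}$ repeats an index, so $J^r=0$, and $R$ is left perfect. Finally $\Tor_2^R=0$, so left ideals are flat, and therefore projective.
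\end{proof}

We turn to the special case treated in \cite[Proposition 4.5 and Theorem 4.7]{NS}, whose proof can now mirror that of Theorem \ref{left}. Write $M^+=\Hom_{\mathbf Z}(M,\mathbf Q/\mathbf Z)$. A left module $M$ has \emph{hereditary $\Pi$-projective dual} if all submodules of all the right modules $(M^+)^X$ are projective. It is \emph{FP-injective} if $\Ext^1(U,M)=0$ for all finitely presented $U$.

\begin{theorem}\label{fg}
The following assertions are equivalent:
\begin{enumerate}[1)]
\item $(\cc,\ct,\cf)$ is right split and the left ideal $I$ is finitely generated.
\item $I=Ae$ for an idempotent $e$ such that $(1-e)Ae$ has hereditary $\Pi$-projective dual over $(1-e)A(1-e)$.
\item There is a ring isomorphism $A\cong\left[\begin{smallmatrix}C&0&0\\M&H&0\\0&N&B'\end{smallmatrix}\right]$ taking $I$ to the first column, where $H$ is hereditary perfect and ${}_HM$ is faithful and FP-injective.
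\end{enumerate}
\end{theorem}
\begin{proof}
Under (1), the left module $A/I$ is finitely presented, and flat by Proposition \ref{criterion} and Lemma \ref{pure}, so it is projective. We may thus assume that $I=Ae$ with $e=e^2$. Put $f=1-e$, $B=fAf$ and $M=fAe$. Then $I$ is pure, $eAf=0$, $A/I\cong B$, and $F/FI\cong Ff$ for every module $F$.

$(1\Leftrightarrow2)$ By Proposition \ref{criterion}(1), it suffices to see that the $B$-modules $Ff$, for $F\in\cf$, are exactly the submodules of the modules $(M^+)^X$. We have $I^+f\cong(fI)^+=M^+$, and $I^+\in\cf$ because $I^2=I$. If $F\in\cf$, the maps $F\to I^+$, $z\mapsto(a\mapsto\lambda(za))$, with $\lambda\in F^+$, embed $F$ in some $(I^+)^X$, and so $Ff$ in $(M^+)^X$. Conversely, if $Y$ is a $B$-submodule of $(I^+)^Xf$, then $F=YA\in\cf$ has $Ff=Y$.

$(2\Leftrightarrow3)$ Assertion (3) says that $\op{ann}_B(M)=gB$ for an idempotent $g\in B$, that $H=B/\op{ann}_B(M)$ is hereditary perfect, and that ${}_HM$ is FP-injective; the matrix form is the Peirce decomposition for $e$, $f-g$, $g$. Now $H_B$ embeds in a power of $M^+$ by $b\mapsto(\chi b)_{\chi\in M^+}$. So under (2) all submodules of powers of $H$ are projective over $B$, hence over $H$. Then $\op{ann}_B(M)=gB$, and $H$ is hereditary perfect by Lemma \ref{perfect} with $L=0$. We may therefore assume these two facts in both directions, and then an $H$-module is projective over $H$ exactly when it is so over $B$.

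A finitely presented left $H$-module $U$ has a resolution $0\to P_1\to P_0\to U\to0$ by finitely generated projectives. The natural isomorphisms $(M^+)^X\otimes_HP_i\cong(\Hom_H(P_i,M)^+)^X$ give the usual duality
\[
\Tor_1^H((M^+)^X,U)\cong(\Ext^1_H(U,M)^+)^X.
\]
Thus ${}_HM$ is FP-injective if, and only if, all the $(M^+)^X$ are flat. Over the hereditary perfect ring $H$, this means that all their submodules are projective.
\end{proof}

If $A$ is semiperfect or left noetherian, then cyclic flat left modules are projective, so left pure ideals are finitely generated on the left. Over such rings Theorem \ref{fg} accounts for all right-split triples, as in \cite[Corollary 4.8]{NS}.

\section{\textbf{Right-split TTF-triples in general}}\label{s5}

We first reduce to the case in which the left annihilator $\op{lann}_A(I)=\op{t}(A)$ is zero. The statement is \cite[Proposition 5.1]{NS}.

\begin{proposition}\label{reduction}
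$(\cc,\ct,\cf)$ is right split if, and only if, $\op{lann}_A(I)=(1-\eps)A$ for an idempotent $\eps$ and the TTF-triple of $I$ in $\Mod\eps A\eps$ is right split. For such an $\eps$ one has $\op{lann}_{\eps A\eps}(I)=0$.
\end{proposition}
\begin{proof}
Either condition gives $\op{t}(A)=(1-\eps)A$ with $\eps=\eps^2$. This is an ideal, so $\eps A=\eps A\eps=:A'$, and $a\mapsto\eps a$ is a surjective ring homomorphism $A\to A'$ with kernel $\op{t}(A)$. It fixes $I$ pointwise, since $(1-\eps)I=0$. Hence $I$ is an idempotent ideal of $A'$ with zero left annihilator. Every $A'$-module is an $A$-module with the same submodules and the same $\op{t}$, which proves the `only if' part.

Conversely, for an $A$-module $N$, the submodule $N\eps=NA'$ is an $A'$-module, so $N\eps=\op{t}(N\eps)\oplus F$. Since $N(1-\eps)\subseteq\op{t}(N)$, we get $N=\op{t}(N)\oplus F$.
\end{proof}

A submodule $K\subseteq N$ is \emph{$I$-saturated} if $N/K\in\cf$.

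\begin{definition}[{\cite[Definition 5.3]{NS}}]\label{splitting}
The idempotent ideal $I$ is \emph{right splitting} if it is pure as a left ideal, $\op{lann}_A(I)=0$, and $A^{(n)}/(K+I^{(n)})$ is a projective $A/I$-module for every $n>0$ and every $I$-saturated submodule $K$ of $A^{(n)}$.
\end{definition}

The last condition says that $F/FI$ is projective over $A/I$ for all finitely generated $F\in\cf$. We can now prove \cite[Theorem 5.4]{NS}.

\begin{theorem}\label{right}
If $A_A\in\cf$, the following assertions are equivalent:
\begin{enumerate}[1)]
\item $(\cc,\ct,\cf)$ is right split.
\item $(\cc,\ct)$ is hereditary and $F/FI$ is projective over $A/I$ for every $F\in\cf$.
\item $I$ is right splitting and the ring $A/I$ is hereditary perfect.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Leftrightarrow2)$ This is Proposition \ref{criterion}(1) together with Lemma \ref{pure}.

$(2\Rightarrow3)$ The ideal $I$ is right splitting by Lemma \ref{pure}. A right ideal $\mathfrak b\supseteq I$ of $A$ lies in $\cf$, and $\mathfrak bI=I$ because $I^2=I$. So $\mathfrak b/I$ is projective, and $A/I$ is right hereditary. All the modules $A^X$ lie in $\cf$, so $A/I$ is right perfect by Lemma \ref{perfect}.

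$(3\Rightarrow2)$ By Lemma \ref{pure}, $(\cc,\ct)$ is hereditary. For $F\in\cf$, the module $F/FI$ is the direct limit of the projective $A/I$-modules $F'/F'I$, where $F'$ runs over the finitely generated submodules of $F$. It is thus flat, and so projective by (b).
\end{proof}

Combining this with Proposition \ref{reduction} gives the classification \cite[Corollary 5.5]{NS}.

\begin{corollary}\label{rightcor}
For every ring $A$, Jans' bijection matches the right-split TTF-triples in $\Mod A$ with the idempotent ideals $I$ for which there is an idempotent $\eps\in A$ such that:
\begin{enumerate}[i)]
\item $\op{lann}_A(I)=(1-\eps)A$.
\item $I$ is a right splitting ideal of $\eps A\eps$.
\item $\eps A\eps/I$ is a hereditary perfect ring.
\end{enumerate}
\end{corollary}

\begin{remarks}
1) The equivalence $(1\Leftrightarrow2)$ of Theorem \ref{right} does not use the hypothesis $A_A\in\cf$.

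2) The matrix form of Definition \ref{splitting} given in \cite[Lemma 5.2]{NS} can be read off directly. The right ideals of $\mathcal M_n(A)$ are the sets $\mathfrak a$ of matrices with all columns in a given submodule $K\subseteq A^{(n)}$, and $\mathfrak a$ is $\mathcal M_n(I)$-saturated exactly when $K$ is $I$-saturated. The module $A^{(n)}/(K+I^{(n)})$ is projective over $A/I$ if, and only if, the image $\bar K$ of $K$ in $(A/I)^{(n)}$ is a direct summand. This means that some matrix with columns in $\bar K$ fixes $\bar K$ pointwise, that is, $(1-x)\mathfrak a\subseteq\mathcal M_n(I)$ for some $x\in\mathfrak a$.
\end{remarks}

\end{document}
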